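\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\forces}{\rightsquigarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defnalpha}[thmalpha]{Definition}
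\newtheorem{facts}[thm]{Facts}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Shared unitaries and biunimodular functions]{Shared unitaries and biunimodular functions on solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two standard $\rmH^*$-algebra structures on a finite dimensional Hilbert space have a unitary in common whenever all their matrix blocks have sizes which are powers of one prime, and that this fails for powers of two different primes.
It follows that every finite solvable group carries a biunimodular function, i.e., a group-invariant complex Hadamard matrix.
We also show that mutually entangled states exist in $\bbC^m\otimes\bbC^n$ whenever $n$ does not divide $\lcm(1,\dots,m-1)$, and that in all dimensions, every unitary gate preserves one explicit Schmidt spectrum on some state.
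\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several existence theorems in linear algebra have been obtained from symplectic topology.
The basic example is the \emph{Sinkhorn normal form} of \cite{IW15}: every unitary matrix sends some vector with unimodular entries to another such vector.
Its proof rests on the non-displaceability of the Clifford torus \cite{BEP04,Cho04}.

Vectors with unimodular entries are the unitaries of the algebra $\bbC^N$, so this theorem has an evident noncommutative candidate.
A finite dimensional $\mathrm{C}^*$-algebra $A$ is a Hilbert space under the trace of its regular representation.
This is an $\rmH^*$-algebra in the sense of \cite{Amb45}, and we call it \emph{standard}.
Given two standard $\rmH^*$-algebras and a unitary operator $g:A\to B$ between their Hilbert spaces, one may ask whether
\begin{equation}
\label{eq:Question}
g(\rmU(A))\cap \rmU(B)\neq\emptyset.
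\end{equation}
Three open problems take the form \eqref{eq:Question}.
\begin{itemize}
\item
A function $f$ on a finite group $G$ is \emph{biunimodular}, or \emph{bent}, if the matrix $(f(gh^{-1}))_{g,h\in G}$ is complex Hadamard.
Existence of such an $f$ is \eqref{eq:Question} for the Fourier transform $\bbC^G\to\bbC[G]$.
It is known for abelian groups \cite{GR10} (see also \cite{FR15}), and intersections of Clifford tori were used to produce new examples on cyclic groups in \cite{Ben24}.
For nonabelian groups, bent functions were introduced in \cite{Poi06}, and there are constructions for particular families \cite{Duc20}.
We know of no earlier result covering all $p$-groups.
\item
The \emph{mutually entangled states conjecture} \cite{PRCPZ15,BRRL24} asserts that every unitary gate on $\bbC^d\otimes\bbC^d$ sends some maximally entangled state to a maximally entangled state.
This is \eqref{eq:Question} for $A=B=M_d$.
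It was recently proved for prime powers $d$ in \cite{SBZ26}, using the non-vanishing of the Floer cohomology of $\PU(d)\subset\bbC\bbP^{d^2-1}$ (cf.~\cite{Iri17,EL19}).
\item
Popa asked whether every irreducible subfactor of integer index has an orthonormal basis of unitaries \cite{Pop23}.
For inclusions of finite dimensional algebras, necessary conditions were found in \cite{BB25} and shown to be sufficient when one of the algebras is abelian or simple (see also \cite{CKP23}).
Their sufficiency is again an instance of \eqref{eq:Question}.
\end{itemize}
In the first and third problems, $A$ and $B$ are usually not isomorphic, and they have many blocks of different sizes.
Neither \cite{IW15} nor \cite{SBZ26} covers this situation.
In this article, we treat it, and we allow the blocks to be rectangular.
Write $M_{m,n}$ for the Hilbert space of complex $m\times n$ matrices with $\langle a|b\rangle=\Tr(a^*b)$.

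\begin{defnalpha}
\label{def:Block}
A \emph{block structure} on a nonzero finite dimensional Hilbert space $V$ is a unitary isomorphism
$$
V\xrightarrow{\ \cong\ }\bigoplus_i M_{m_i,n_i},
\qquad\qquad
x\longmapsto (x_i).
$$
A vector $x\in V$ is \emph{flat} if $x_ix_i^*=n_i\cdot 1_{m_i}$ for all $i$.
Given a prime $p$, the block structure is \emph{$p$-admissible} if each $n_i$ is divisible by a power of $p$ which is at least $m_i$.\footnote{Throughout, $1=p^0$ counts as a power of $p$.}
\end{defnalpha}

Our first main result is the following.

\begin{thmalpha}
\label{thm:Flat}
Any two $p$-admissible block structures on the same Hilbert space have a common flat vector.
\end{thmalpha}

For square blocks, the flat vectors are the unitaries of a standard $\rmH^*$-algebra.
Combined with an elementary obstruction, Theorem \ref{thm:Flat} tells us exactly which sets of prime power block sizes guarantee \eqref{eq:Question}.

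\begin{coralpha}
\label{cor:Dichotomy}
The following are equivalent for a set $S$ of prime powers.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item
Condition \eqref{eq:Question} holds for every unitary operator between standard $\rmH^*$-algebras whose block sizes lie in $S$.
\item
All elements of $S$ are powers of the same prime.
\end{enumerate}
\end{coralpha}

Applying this one prime at a time settles the first problem above for solvable groups.

\begin{thmalpha}
\label{thm:Solvable}
Every finite solvable group carries a biunimodular function.
\end{thmalpha}

For a single rectangular block, the flat vectors are the maximally entangled states up to normalization.
We thus get mutually entangled states in dimensions which are not prime powers.

\begin{coralpha}
\label{cor:Entangled}
Suppose $2\leq m\leq n$ and $n$ does not divide $\lcm(1,\dots,m-1)$.
Then every unitary on $\bbC^m\otimes\bbC^n$ sends some maximally entangled state to a maximally entangled state.
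\end{coralpha}

The hypothesis holds for all $n$ when $m\leq 3$, for all $n\neq 6$ when $m=4$, and for all but finitely many $n$ for each fixed $m$.
When $m=n$, it says that $n$ is a prime power, and we recover the theorem of \cite{SBZ26}.

Our last result has no hypothesis on the dimensions.
Let $\lambda(m,n)$ list the sizes of the Jordan blocks of multiplication by $s+t$ on $\bbF_2[s,t]/(s^m,t^n)$, in decreasing order and padded with zeros to length $m$.
For example, $\lambda(6,6)=(8,8,8,8,2,2)$.

\begin{thmalpha}
\label{thm:Jordan}
Given any two block structures on $V$, there is an $x\in V$ such that for every block $M_{m,n}$ of either structure, the component $a$ of $x$ in that block is such that $aa^*$ has spectrum $\lambda(m,n)$.
In particular, every unitary on $\bbC^m\otimes\bbC^n$ sends some state with Schmidt spectrum $\lambda(m,n)/mn$ to a state with the same Schmidt spectrum.
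\end{thmalpha}

These results do not settle any of the three problems in full generality.
The first remains open for arbitrary nonsolvable groups, and the second remains open when $d$ is not a prime power.
For the third, we obtain the case in which all dimensions are powers of one prime (Corollary \ref{cor:Basis}).

The flat vectors of a standard $\rmH^*$-algebra define a Lagrangian submanifold of projective space.
When blocks of different sizes are present, its minimal Maslov number is too small for the degree argument which handles $\PU(d)$.
We avoid computing its Floer cohomology.
Instead, we embed $V$ in a large space $W$ which can be tiled by $q\times q$ blocks for each relevant power $q$ of $p$.
Each such tiling gives a superheavy Lagrangian in $\bbP(W)$, and all of them are superheavy for the \emph{same} Entov--Polterovich quasi-state.
Linearity of the quasi-state on Poisson commuting functions then lets us assemble blocks taken from different tilings.

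\section{Background}

\begin{nota}
For $a\in M_{m,n}$, we write $\sigma(a)\in\bbR^m$ for the eigenvalues of $aa^*$ in decreasing order.
We abbreviate $M_n=M_{n,n}$.
For a Hilbert space $W$, the projective space $\bbP(W)$ carries the Fubini--Study form, obtained by symplectic reduction of a sphere in $W$.
\end{nota}

\subsection{Standard \texorpdfstring{$\rmH^*$}{H*}-algebras and bipartite states}

We record the two sources of block structures used in this article.

\begin{ex}
\label{ex:Hstar}
The regular trace on $A=\bigoplus_i M_{n_i}$ is $\Tr_A(a)=\sum_i n_i\Tr(a_i)$.
The standard $\rmH^*$-algebra $A$ has inner product $\langle a|b\rangle=\Tr_A(a^*b)$, so
$$
a\longmapsto (\sqrt{n_i}\,a_i)
$$
is a block structure on $A$.
Its flat vectors are exactly the unitaries of $A$.
It is $p$-admissible if and only if every $n_i$ is a power of $p$.
\end{ex}

\begin{ex}
\label{ex:States}
A choice of orthonormal bases identifies $\bbC^m\otimes\bbC^n$ with $M_{m,n}$.
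The \emph{Schmidt spectrum} of a unit vector $\psi$ is $\sigma(\psi)$.
For $m\leq n$, the state $\psi$ is \emph{maximally entangled} if $\psi\psi^*=\frac1m\cdot 1_m$, i.e., if $\sqrt{mn}\,\psi$ is flat.
\end{ex}

\subsection{Floer cohomology and quasi-states}

Fix a prime $p$ and let $X=\bbC\bbP^{N-1}$ with $N\geq2$.
Let $L\subset X$ be a closed connected monotone Lagrangian with minimal Maslov number $N_L\geq 2$, equipped with an orientation and a spin structure.
We write $HF^*(L)$ for its self-Floer cohomology over $\Lambda=\bbF_p[T,T^{-1}]$, where $\deg T=N_L$.
We need two standard results.

\begin{thm}[{\cite{Oh96,Buh10,BC09}; see \cite{BC12,Zap15} for orientations}]
\label{thm:Oh}
There is a spectral sequence of unital graded $\Lambda$-algebras converging to $HF^*(L)$ with
$$
E_1=H^*(L;\bbF_p)\otimes\Lambda.
$$
The differential $d_k$ is a $\Lambda$-linear derivation of total degree $1$ which raises the power of $T$ by $k$.
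The spectral sequence is natural under symplectomorphisms of $X$ which preserve $L$, its orientation, and its spin structure.
\end{thm}

\begin{thm}[{\cite{EP03,EP06,EP09}; see \cite{LZ18,KS24} for coefficients in $\bbF_p$}]
\label{thm:QuasiState}
The homogenized spectral invariant of the unit in the quantum cohomology of $X$ over $\bbF_p$ is a functional $\zeta:C^\infty(X)\to\bbR$ with the following properties.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{Q:Monotone}
$\zeta(1)=1$, and $\zeta(F)\leq\zeta(H)$ whenever $F\leq H$.
\item\label{Q:Linear}
$\zeta$ is linear on every vector space of pairwise Poisson commuting functions.
\item\label{Q:Invariant}
$\zeta$ is invariant under Hamiltonian diffeomorphisms, in particular under $\rmU(N)$.
\item\label{Q:Lagrangian}
If $L$ is as above and $HF^*(L)\neq0$, then $\zeta(H)\leq\max_L H$ for all $H$.
\end{enumerate}
\end{thm}

\begin{defn}[\cite{EP09}]
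A nonempty closed set $S\subset X$ is \emph{superheavy} if $\zeta(H)\leq\max_S H$ for all $H\in C^\infty(X)$.
\end{defn}

\begin{facts}
The following consequences of \ref{Q:Monotone}--\ref{Q:Invariant} are well known \cite{EP09}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:Superset}
Closed supersets of superheavy sets are superheavy, and so are their images under Hamiltonian diffeomorphisms.
\item\label{S:Intersect}
Any two superheavy sets $S,S'$ intersect.
Otherwise, choose $H$ equal to $0$ on $S$ and to $1$ on $S'$.
Then $1=\zeta(H)+\zeta(1-H)\leq0$.
\item\label{S:Commuting}
Suppose $F_1,\dots,F_k\geq0$ pairwise Poisson commute and each $F_i^{-1}(0)$ is superheavy.
Then $S=\bigcap_i F_i^{-1}(0)$ is superheavy.
Indeed, each $\zeta(F_i)=0$, so $F=\sum F_i$ has $\zeta(F)=0$.
Hence $\min F=0$, and $S\neq\emptyset$.
Given $H$ and $\varepsilon>0$, compactness provides $C>0$ with $H\leq\max_S H+\varepsilon+CF$, and so $\zeta(H)\leq\max_S H+\varepsilon$.
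\end{enumerate}
\end{facts}

\section{Superheavy sets of matrices}

In this section, we fix a prime $p$.
We first treat blocks of equal size, which is the only place where Floer cohomology is computed.
We then derive rules for adding and removing blocks, and we use them to prove Theorems \ref{thm:Flat} and \ref{thm:Jordan}.

\subsection{Blocks of equal size}

Let $q$ be a power of $p$ and let $r\geq4$.
Define
$$
L_{q,r}:=\left\{[u_1:\dots:u_r] \,\middle|\, u_1,\dots,u_r\in\rmU(q)\right\}\subset\bbP(M_q^{\oplus r}).
$$
This is the compact connected Lie group $\rmU(q)^r/\rmU(1)$, where $\rmU(1)$ is embedded as the diagonal scalars.
We give it the orientation and spin structure of a left invariant framing.

\begin{lem}
\label{lem:Monotone}
$L_{q,r}$ is a monotone Lagrangian with minimal Maslov number $2q$.
\end{lem}
\begin{proof}
Write $L=L_{q,r}$, $\widetilde L=\rmU(q)^r$, and $X=\bbP(M_q^{\oplus r})$.
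The tangent space to $\rmU(q)$ at $u$ is $u$ times the skew-Hermitian matrices, which is Lagrangian in $M_q$.
So $\widetilde L$ is Lagrangian in $M_q^{\oplus r}$.
It lies on a sphere $\Sigma$ and is invariant under scalars of modulus one, so its quotient $L$ is Lagrangian in $X$.

As $\widetilde L$ is the full preimage of $L$ under the Hopf fibration and $\Sigma$ is $2$-connected,
$$
\pi_2(X,L)\cong\pi_2(\Sigma,\widetilde L)\cong\pi_1(\widetilde L)=\bbZ^r.
$$
A basis is given by the images $D_i$ in $X$ of the discs
$$
w\longmapsto \big(1_q,\dots,1_q,\diag(w,1,\dots,1),1_q,\dots,1_q\big),
\qquad |w|\leq1,
$$
with the nonconstant entry in position $i$.
Along the boundary of this disc, $T\widetilde L$ is moved by left multiplication by $\diag(w,1,\dots,1)$ on $M_q$.
This operator has determinant $w^q$, so the disc has Maslov index $2q$.
Passing to $X$ divides out the complex line spanned by the position vector $x$, with boundary condition $\bbR\cdot ix$.
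Since $x$ does not vanish on the disc, this line has Maslov index $0$.
Thus each $D_i$ has Maslov index $2q$.
The $D_i$ are nonconstant and holomorphic, and they are permuted by unitaries, so they have the same positive area.
\end{proof}

For $r=1$, the following is the computation of \cite{Iri17,EL19}, which needs only degrees.
For larger $r$, there are generators in the critical degree $2q-1$.
We deal with them using the permutation symmetry of the blocks; see \cite{Smi20} for other uses of symmetry to constrain this spectral sequence.

\begin{prop}
\label{prop:Wide}
$HF^*(L_{q,r})\neq0$ over $\bbF_p$.
Hence $L_{q,r}$ is superheavy.
\end{prop}
\begin{proof}
Write $L=L_{q,r}$.
We show that all differentials in Theorem \ref{thm:Oh} vanish.

\medskip\noindent\underline{Step 1:}
We find generators for $H^*(L;\bbF_p)$.
For $i\neq j$, there is a well-defined map
$$
f_{ij}:L\to\rmU(q),\qquad [u_1:\dots:u_r]\mapsto u_i^{-1}u_j.
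$$
The map $[u]\mapsto([u_1],f_{12}[u],\dots,f_{1r}[u])$ is a diffeomorphism $L\cong\PU(q)\times\rmU(q)^{r-1}$.
The ring $H^*(\rmU(q);\bbF_p)$ is generated by primitive classes $x_1,x_3,\dots,x_{2q-1}$ of the indicated degrees.
Since $q$ is a power of $p$, the ring $H^*(\PU(q);\bbF_p)$ for $q>1$ is generated by one class of degree $2$ and classes of degrees $1,3,\dots,2q-3$ \cite{BB65}.
For $q=1$, $\PU(q)$ is a point.
Thus $H^*(L;\bbF_p)$ is generated by classes of degree at most $2q-2$ together with the classes
$$
y_{ij}:=f_{ij}^*(x_{2q-1})\in H^{2q-1}(L;\bbF_p).
$$
Since $f_{13}=f_{12}f_{23}$ pointwise and $x_{2q-1}$ is primitive,
\begin{equation}
\label{eq:Cocycle}
y_{13}=y_{12}+y_{23}.
\end{equation}

\medskip\noindent\underline{Step 2:}
We show $d_1=0$.
By Lemma \ref{lem:Monotone}, $d_1$ maps $H^j(L;\bbF_p)$ to $H^{j+1-2q}(L;\bbF_p)\,T$.
So it kills all classes of degree at most $2q-2$, and $d_1(y_{ij})=c_{ij}T$ for some $c_{ij}\in\bbF_p$.

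A $3$-cycle of the $r$ blocks is a unitary of $M_q^{\oplus r}$, and it restricts to a group automorphism of $L$ of order $3$.
It therefore changes a left invariant framing by a constant matrix of determinant $1$, and so it preserves the orientation and the spin structure.
By naturality, $c_{ij}$ is invariant under the alternating group.
This group is $2$-transitive as $r\geq4$, so all $c_{ij}$ have a common value $c$.
Applying $d_1$ to \eqref{eq:Cocycle} gives $c=2c$, so $c=0$.
Thus the derivation $d_1$ vanishes on all generators.

\medskip\noindent\underline{Step 3:}
Suppose $k\geq2$ and $E_k=E_1$.
Then $d_k$ lowers the cohomological degree by $2qk-1>2q-1$, so it vanishes on the generators from Step 1.
By induction, $E_\infty=E_1\neq0$.
The last claim is \ref{Q:Lagrangian}.
\end{proof}

\subsection{Forced spectra}
\label{sec:Forced}

For the rest of this section, $Q$ is a power of $p$, and $W$ is a Hilbert space of dimension $N=rQ^2$ with $r\geq4$.
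We always represent a point of $\bbP(W)$ by a vector $x$ with $\|x\|^2=N$.
For a linear isometry $\iota:M_{m,n}\to W$ and a decreasing $\mu\in\bbR^m$, set
$$
S(\iota,\mu):=\left\{[x]\in\bbP(W)\,\middle|\,\sigma(\iota^*x)=\mu\right\}.
$$
This is the zero set of the nonnegative smooth function
\begin{equation}
\label{eq:DefiningFunction}
F_{\iota,\mu}(x):=\sum_{k=1}^m\Big(\Tr\big((aa^*)^k\big)-\sum_{i=1}^m\mu_i^k\Big)^2,
\qquad\qquad a=\iota^*x.
\end{equation}

\begin{lem}
\label{lem:Commute}
The functions $F_{\iota,\mu}$ and $F_{\iota',\mu'}$ Poisson commute on $\bbP(W)$ in either of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\iota$ and $\iota'$ have orthogonal ranges, or
\item $\iota'$ is the restriction of $\iota$ to a subset of the columns.
\end{enumerate}
\end{lem}
\begin{proof}
Formula \eqref{eq:DefiningFunction} defines a $\rmU(1)$-invariant polynomial on $W$.
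Symplectic reduction preserves brackets of invariant functions, so we may compute in $W$.
In case (a), the two polynomials depend on orthogonal complex subspaces, so they commute.

In case (b), let $b$ be the submatrix of $a=\iota^*x$ formed by the given columns.
Since $\Tr((bb^*)^k)=\Tr((b^*b)^k)$, the function $F_{\iota',\mu'}$ is a polynomial in the functions $\Tr(hb^*b)$ with $h$ Hermitian.
The Hamiltonian flow of $\Tr(hb^*b)$ multiplies $b$ on the right by a unitary and fixes the other columns of $a$.
This preserves $aa^*$, so $\Tr(hb^*b)$ commutes with $F_{\iota,\mu}$.
The Leibniz rule finishes the proof.
\end{proof}

\begin{defn}
Let $1\leq m\leq Q$ and $0\leq n\leq Q$.
We say the shape $(m,n)$ \emph{forces} $\mu$, and write $(m,n)\forces\mu$, if $S(\iota,\mu)$ is superheavy for every linear isometry $\iota:M_{m,n}\to W$.
As $\rmU(W)$ acts transitively on these isometries, by \ref{S:Superset} it suffices to check one of them.
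\end{defn}

\begin{prop}
\label{prop:Rules}
Let $q$ be a power of $p$ with $m\leq q\leq Q$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R:Zero}
$(m,0)\forces(0,\dots,0)$.
\item\label{R:Transpose}
If $n\geq1$ and $(m,n)\forces\mu$, then $(n,m)$ forces the vector in $\bbR^n$ with the same nonzero entries as $\mu$.
\item\label{R:Flat}
$(m,q)\forces(q,\dots,q)$.
\item\label{R:Add}
If $n+q\leq Q$ and $(m,n)\forces\mu$, then $(m,n+q)\forces(\mu_1+q,\dots,\mu_m+q)$.
\item\label{R:Complement}
If $n\leq q$ and $(m,n)\forces\mu$, then $(m,q-n)\forces(q-\mu_m,\dots,q-\mu_1)$.
\end{enumerate}
\end{prop}
\begin{proof}
In \ref{R:Zero}, the set in question is all of $\bbP(W)$.
Rule \ref{R:Transpose} holds because transposition is a complex linear isometry which preserves the nonzero singular values.

For \ref{R:Flat}, identify $W$ with $M_q^{\oplus r'}$, where $r'=rQ^2/q^2\geq4$.
The normalized representative of a point of $L_{q,r'}$ is $\sqrt q\,(u_1,\dots,u_{r'})$.
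The first $m$ rows of its first block form a matrix $a$ with $aa^*=q\cdot 1_m$.
So $L_{q,r'}\subset S(\iota,(q,\dots,q))$, where $\iota$ is the inclusion of these rows.
Now apply Proposition \ref{prop:Wide} and \ref{S:Superset}.

For \ref{R:Add}, fix an isometry $\iota:M_{m,n+q}\to W$.
Write $\iota^*x=[\,a\ \,b\,]$, where $a$ has $n$ columns and $b$ has $q$ columns.
The sets $\{\sigma(a)=\mu\}$ and $\{bb^*=q\cdot1_m\}$ are superheavy, by hypothesis and by \ref{R:Flat}.
Their intersection is superheavy by Lemma \ref{lem:Commute}(a) and \ref{S:Commuting}.
On this intersection, $(\iota^*x)(\iota^*x)^*=aa^*+q\cdot 1_m$ has the claimed spectrum, and we conclude by \ref{S:Superset}.

For \ref{R:Complement}, fix an isometry $\iota:M_{m,q}\to W$.
Write $\iota^*x=[\,a\ \,b\,]$, where $a$ has $n$ columns and $b$ has $q-n$ columns.
The sets $\{\sigma(a)=\mu\}$ and $\{aa^*+bb^*=q\cdot 1_m\}$ are superheavy.
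Their intersection is superheavy by Lemma \ref{lem:Commute}(b) and \ref{S:Commuting}.
On it, $bb^*=q\cdot 1_m-aa^*$ has the claimed spectrum, and we again conclude by \ref{S:Superset}.
\end{proof}

\begin{prop}
\label{prop:Common}
Suppose $V$ has two block structures and $\dim V\leq N$.
Suppose each block of either structure is assigned a vector forced by its shape.
Then there is a $v\in V$ such that for every block, $\sigma$ of the corresponding component of $v$ is the assigned vector.
\end{prop}
\begin{proof}
Regard $V$ as a subspace of $W$.
The blocks of the first structure give isometries $\iota_i$ into $W$ with pairwise orthogonal ranges.
Let $\mu^i$ be the assigned vectors.
By Lemma \ref{lem:Commute}(a) and \ref{S:Commuting}, the set $S=\bigcap_iS(\iota_i,\mu^i)$ is superheavy.
The second structure gives a superheavy set $S'$ in the same way.
By \ref{S:Intersect}, there is an $[x]\in S\cap S'$.
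Take $v$ to be the orthogonal projection of $x$ to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Flat}]
Choose $Q$ at least as large as both sides of every block, and choose $r\geq\max(4,\dim V)$.
Consider a block $M_{m,n}$ of either structure, and let $q\geq m$ be a power of $p$ dividing $n$.
Starting from \ref{R:Zero} and applying \ref{R:Add} $n/q$ times, we get $(m,n)\forces(n,\dots,n)$.
The result follows from Proposition \ref{prop:Common}.
\end{proof}

\begin{rem}
As in \cite{SBZ26}, the intersection persists if one of the two sets in $\bbP(V)$ is moved by an arbitrary Hamiltonian diffeomorphism $\phi$.
Indeed, suppose $h_t$ generates $\phi$.
A constant multiple of $\|v\|^2h_t([v])$ generates a norm preserving lift of $\phi$ to $V\setminus\{0\}$.
Multiply this function by a cutoff in $\|v\|^2$ which vanishes near $0$ and equals $1$ near $\dim V$, and pull it back to $W$.
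It descends to $\bbP(W)$ and generates a Hamiltonian diffeomorphism $\Phi$.
Now replace $S'$ by $\Phi(S')$ in the proof of Proposition \ref{prop:Common}.
\end{rem}

\subsection{Jordan partitions}

Rules \ref{R:Add} and \ref{R:Complement} have the same form as the periodicity and duality laws for tensor products of Jordan blocks in characteristic $p$ \cite{Ren79,GPX16}.
We recall the short proof of these laws for $p=2$.

\begin{lem}
\label{lem:Jordan}
The vector $\lambda(m,n)$ has exactly $\min(m,n)$ nonzero entries, and they agree with those of $\lambda(n,m)$.
If $q\geq m$ is a power of $2$, then for $1\leq i\leq m$,
\begin{align*}
\lambda_i(m,n+q)&=\lambda_i(m,n)+q &&\text{for all } n\geq0,\\
\lambda_i(m,q-n)&=q-\lambda_{m+1-i}(m,n) &&\text{for } 0\leq n\leq q.
\end{align*}
\end{lem}
\begin{proof}
Set $z=s+t$.
The number of Jordan blocks is the dimension of the cokernel of $z$, which is $\min(m,n)$.
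Exchanging $s$ and $t$ gives the symmetry.

The ring $\bbF_2[s,t]/(s^m)$ is a free $\bbF_2[z]$-module with basis $1,s,\dots,s^{m-1}$.
On it, $t$ acts by the matrix $Y=z-J$, where $J$ is the nilpotent Jordan block of size $m$.
So $\bbF_2[s,t]/(s^m,t^n)$ is the cokernel of $Y^n$, and the Smith normal form of $Y^n$ has diagonal entries $z^{\lambda_i(m,n)}$.
In characteristic $2$, we have $Y^q=z^q-J^q=z^q$.
Hence $Y^{n+q}=z^qY^n$ and $Y^{q-n}=z^q(Y^n)^{-1}$, which give the two formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Jordan}]
Take $p=2$, and choose $Q$ and $r$ as in the proof of Theorem \ref{thm:Flat}.
By Proposition \ref{prop:Common}, it suffices to show that $(m,n)\forces\lambda(m,n)$ for all $m,n\leq Q$.
We use induction on $m+n$.
The case $n=0$ is \ref{R:Zero}.
For $n\geq1$, we may assume $m\leq n$ by \ref{R:Transpose}.
Let $q$ be the least power of $2$ with $q\geq m$, so that $q<2m$ and $q\leq Q$.
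\begin{itemize}
\item
If $n\geq q$, then $(m,n-q)\forces\lambda(m,n-q)$ by induction.
Apply \ref{R:Add} and Lemma \ref{lem:Jordan}.
\item
If $n<q$, then $0<q-n<2m-n\leq n$, so $(m,q-n)\forces\lambda(m,q-n)$ by induction.
Apply \ref{R:Complement} and Lemma \ref{lem:Jordan}.
\end{itemize}
For the last statement of the theorem, use the block structure of Example \ref{ex:States} and its composite with the given unitary.
\end{proof}

\section{Applications}

\subsection{Shared unitaries and mutually entangled states}

\begin{proof}[Proof of Corollary \ref{cor:Dichotomy}]
Assume (2), and let $g:A\to B$ be unitary.
By Example \ref{ex:Hstar}, $A$ has a $p$-admissible block structure, and $g$ pulls back a second one from $B$.
A common flat vector is a unitary $u\in A$ such that $g(u)$ is unitary.
So (1) follows from Theorem \ref{thm:Flat}.

If (2) fails, then $S$ contains integers $1<k<\ell$ with $k\nmid\ell$.
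Write $\ell=ck+e$ with $0<e<k$.
Let $V=M_\ell^{\oplus k^2}$ with its given block structure.
For $x\in V$, write the first $k$ rows of the first summand as
$$
[\,a_1\ \cdots\ a_c\ \,b\,],
\qquad\qquad a_1,\dots,a_c\in M_k,\quad b\in M_{k,e}.
$$
Choose a second block structure $V\cong M_k^{\oplus\ell^2}$ whose first $c$ components are $a_1,\dots,a_c$.
If $x$ were flat for both, we would have
$$
bb^*=\ell\cdot1_k-\sum_{i=1}^c a_ia_i^*=e\cdot1_k.
$$
This is impossible, as $b$ has rank at most $e<k$.
By Example \ref{ex:Hstar}, (1) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Entangled}]
Since $n$ does not divide $\lcm(1,\dots,m-1)$, neither does some prime power $q=p^a$ dividing $n$.
Then $q\geq m$, so the block structure of Example \ref{ex:States} is $p$-admissible.
Apply Theorem \ref{thm:Flat} to this structure and its composite with the given unitary.
\end{proof}

\begin{ex}
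Theorem \ref{thm:Flat} also applies to two bipartitions of different shapes, provided one prime works for both.
Some such hypothesis is necessary.
Define a unitary $M_{6,6}\to M_{4,9}$ by $x\mapsto[\,a\ \,b\,]$, where $a$ consists of the first four rows of $x$, and $b\in M_{4,3}$ contains the remaining twelve entries.
If both $x$ and its image were flat, then $bb^*=3\cdot1_4$, which is impossible.
So these two bipartitions of $\bbC^{36}$ have no maximally entangled state in common.
\end{ex}

\subsection{Biunimodular functions}

We identify a function $f:G\to\bbC$ with $\sum_gf(g)g\in\bbC[G]$.
The coefficient of $g$ in $ff^*$ is $\sum_hf(gh)\overline{f(h)}$.
So $f$ is biunimodular if and only if all its values have modulus $1$ and $ff^*=|G|\cdot1$.

The Hilbert space $\ell^2(G)$ has two block structures.
The first has one $1\times1$ block $f(g)$ for each $g\in G$.
By the Plancherel theorem, the second is
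\begin{equation}
\label{eq:Plancherel}
f\longmapsto\left(\sqrt{\tfrac{d_\pi}{|G|}}\;\pi(f)\right)_\pi\in\bigoplus_\pi M_{d_\pi},
\end{equation}
where $\pi$ runs over the irreducible unitary representations and $d_\pi=\dim\pi$.
A function is flat for \eqref{eq:Plancherel} if and only if $\pi(f)\pi(f)^*=|G|\cdot 1$ for all $\pi$.
Thus the biunimodular functions are exactly the common flat vectors.

\begin{proof}[Proof of Theorem \ref{thm:Solvable}]
If $G$ is a $p$-group, then every $d_\pi$ is a power of $p$.
Both block structures on $\ell^2(G)$ are then $p$-admissible, and Theorem \ref{thm:Flat} applies.

Now suppose $G$ is solvable.
By Hall's theorem \cite{Hal37}, $G=P_1P_2\cdots P_k$ for suitable Sylow subgroups $P_i$, one for each prime dividing $|G|$.
Since $|G|=\prod|P_i|$, every $g\in G$ has a unique expression $g=g_1\cdots g_k$ with $g_i\in P_i$.
Choose biunimodular $f_i\in\bbC[P_i]$, and set $f=f_1\cdots f_k\in\bbC[G]$.
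Then $f(g)=f_1(g_1)\cdots f_k(g_k)$ has modulus $1$, and
\[
ff^*=f_1\cdots f_kf_k^*\cdots f_1^*=|P_1|\cdots|P_k|\cdot 1=|G|\cdot 1.
\qedhere
\]
\end{proof}

For any unimodular $f$, the matrix $(f(gh^{-1}))_{g,h}$ has operator norm at least $\sqrt{|G|}$, with equality exactly when $f$ is biunimodular.
For arbitrary groups, we come within a factor of $\sqrt2$.

\begin{cor}
Every finite group $G$ carries a unimodular function $f$ such that $(f(gh^{-1}))_{g,h}$ is invertible and has operator norm less than $\sqrt{2|G|}$.
\end{cor}
\begin{proof}
Since $\lambda(1,1)=(1)$, Theorem \ref{thm:Jordan} gives a unimodular $f$ with
$$
\sigma(\pi(f))=\frac{|G|}{d_\pi}\,\lambda(d_\pi,d_\pi)
\qquad\text{for all }\pi.
$$
Let $q$ be the least power of $2$ with $q\geq d_\pi$.
By Lemma \ref{lem:Jordan}, the entries of $\lambda(d_\pi,d_\pi)$ lie between $1$ and $q<2d_\pi$.
The matrix in question is the image of $f$ in the regular representation, which is a direct sum of copies of the $\pi(f)$.
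\end{proof}

\subsection{Unitary Pimsner--Popa bases}

Let $A=\bigoplus_iM_{m_i}\subset B=\bigoplus_jM_{n_j}$ be a unital inclusion with inclusion matrix $\Gamma$, so that $n_j=\sum_i\Gamma_{ij}m_i$.
Let $E:B\to A$ be a conditional expectation.
An \emph{orthonormal basis} is a family $b_1,\dots,b_d\in B$ such that $E(b_k^*b_l)=\delta_{kl}$ and $x=\sum_kb_kE(b_k^*x)$ for all $x\in B$.
By \cite{BB25}, such a basis can consist of unitaries only if
\begin{equation}
\label{eq:Spectral}
\sum_j\Gamma_{ij}n_j=d\,m_i\quad\text{for all }i,
\qquad\text{and}\qquad
\Tr_B\circ E=\Tr_B.
\end{equation}

\begin{cor}
\label{cor:Basis}
Suppose \eqref{eq:Spectral} holds, and $d$ and all $m_i,n_j$ are powers of one prime.
Then $B$ has an orthonormal basis of unitaries over $A$.
\end{cor}
\begin{proof}
The $i$-th simple right $A$-module has multiplicity $\sum_j\Gamma_{ij}n_j=dm_i$ in $B$.
So $B$ is a free right $A$-module of rank $d$, and it has an orthonormal basis $b_1,\dots,b_d$.
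Condition \eqref{eq:Spectral} also gives $\Tr_B|_A=d\Tr_A$.
Define a linear bijection
$$
g:B^{\oplus d}\to M_d(A),
\qquad\qquad
g(x_1,\dots,x_d):=\big(E(b_l^*x_k)\big)_{l,k}.
$$
The $(k,l)$-entry of $g(x)^*g(x)$ is $E(x_k^*x_l)$.
Hence
$$
\Tr_{M_d(A)}\big(g(x)^*g(x)\big)=d\sum_k\Tr_A\big(E(x_k^*x_k)\big)=\sum_k\Tr_B(x_k^*x_k),
$$
so $g$ is a unitary operator between standard $\rmH^*$-algebras.
Their block sizes are the $n_j$ and the $dm_i$.
By Corollary \ref{cor:Dichotomy}, there are unitaries $u_1,\dots,u_d\in B$ such that $g(u)$ is unitary.
Then $u_k=\sum_lb_l\,g(u)_{lk}$ is again an orthonormal basis.
\end{proof}

\subsection{What happens in dimension six?}

The first open case of the mutually entangled states conjecture is $d=6$.
Proposition \ref{prop:Rules} gives several exact results there, for different primes.

\begin{ex}
\label{ex:Six}
For $p=2,3,7$, take $k=2,3,1$ and $q=8,9,7$ respectively.
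Rules \ref{R:Zero} and \ref{R:Add} give $(k,6)\forces(6,\dots,6)$.
Applying \ref{R:Transpose} and then \ref{R:Complement} with $q-k=6$ shows that $(6,6)$ forces
$$
(8,8,8,8,2,2),\qquad(9,9,9,3,3,3),\qquad(7,7,7,7,7,1)
$$
in characteristic $2$, $3$, and $7$ respectively.
After dividing by $36$, each of these is a Schmidt spectrum which every gate on $\bbC^6\otimes\bbC^6$ preserves on some state.
\end{ex}

By \ref{S:Intersect}, a shape forces at most one vector for each prime.
So in these three characteristics, $(6,6)$ does not force the flat spectrum.
For odd $p$, the induction in the proof of Theorem \ref{thm:Jordan} breaks down, because $q-n$ need not be smaller than $n$.
We end by asking whether its conclusion survives.

\begin{quest}
For odd $p$, does every shape $(m,n)$ force the Jordan type of multiplication by $s+t$ on $\bbF_p[s,t]/(s^m,t^n)$?
\end{quest}

{\footnotesize
\begin{thebibliography}{PRC{\etalchar{+}}15}
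\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Amb45]{Amb45}
W.~Ambrose, \emph{Structure theorems for a special class of Banach algebras}, Trans. Amer. Math. Soc. \textbf{57} (1945).

\bibitem[BB25]{BB25}
K.~C. Bakshi and B.~V.~R. Bhat, \emph{Unitary orthonormal bases of finite dimensional inclusions}, preprint, 2025.

\bibitem[BB65]{BB65}
P.~F. Baum and W.~Browder, \emph{The cohomology of quotients of classical groups}, Topology \textbf{3} (1965).

\bibitem[Ben24]{Ben24}
Y.~Benoist, \emph{Fourier transform in cyclic groups}, arXiv:2406.11529.

\bibitem[BC09]{BC09}
P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009).

\bibitem[BC12]{BC12}
P.~Biran and O.~Cornea, \emph{Lagrangian topology and enumerative geometry}, Geom. Topol. \textbf{16} (2012).

\bibitem[BEP04]{BEP04}
P.~Biran, M.~Entov, and L.~Polterovich, \emph{Calabi quasimorphisms for the symplectic ball}, Commun. Contemp. Math. \textbf{6} (2004).

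\bibitem[BRRL24]{BRRL24}
S.~Brahmachari, R.~N. Rajmohan, S.~A. Rather, and A.~Lakshminarayan, \emph{Dual unitaries as maximizers of the distance to local product gates}, Phys. Rev. A \textbf{109} (2024).

\bibitem[Buh10]{Buh10}
L.~Buhovsky, \emph{The Maslov class of Lagrangian tori and quantum products in Floer cohomology}, J. Topol. Anal. \textbf{2} (2010).

\bibitem[Cho04]{Cho04}
C.-H. Cho, \emph{Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus}, Int. Math. Res. Not. (2004).

\bibitem[CKP23]{CKP23}
J.~Crann, D.~W. Kribs, and R.~Pereira, \emph{Orthogonal unitary bases and a subfactor conjecture}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem[Duc20]{Duc20}
T.~Do Duc, \emph{New constructions of group-invariant Butson Hadamard matrices}, Finite Fields Appl. \textbf{62} (2020).

\bibitem[EP03]{EP03}
M.~Entov and L.~Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003).

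\bibitem[EP06]{EP06}
M.~Entov and L.~Polterovich, \emph{Quasi-states and symplectic intersections}, Comment. Math. Helv. \textbf{81} (2006).

\bibitem[EP09]{EP09}
M.~Entov and L.~Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009).

\bibitem[EL19]{EL19}
J.~D. Evans and Y.~Lekili, \emph{Generating the Fukaya categories of Hamiltonian $G$-manifolds}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[FR15]{FR15}
H.~F\"uhr and Z.~Rzeszotnik, \emph{On biunimodular vectors for unitary matrices}, arXiv:1506.06738.

\bibitem[GR10]{GR10}
J.~Gilbert and Z.~Rzeszotnik, \emph{The norm of the Fourier transform on finite abelian groups}, Ann. Inst. Fourier \textbf{60} (2010).

\bibitem[GPX16]{GPX16}
S.~P. Glasby, C.~E. Praeger, and B.~Xia, \emph{Decomposing modular tensor products, and periodicity of `Jordan partitions'}, J. Algebra \textbf{450} (2016).

\bibitem[Hal37]{Hal37}
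P.~Hall, \emph{On the Sylow systems of a soluble group}, Proc. London Math. Soc. (2) \textbf{43} (1937).

\bibitem[IW15]{IW15}
M.~Idel and M.~M. Wolf, \emph{Sinkhorn normal form for unitary matrices}, Linear Algebra Appl. \textbf{471} (2015).

\bibitem[Iri17]{Iri17}
H.~Iriyeh, \emph{Symplectic topology of Lagrangian submanifolds of $\bbC P^n$ with intermediate minimal Maslov numbers}, Adv. Geom. \textbf{17} (2017).

\bibitem[KS24]{KS24}
Y.~Kawamoto and E.~Shelukhin, \emph{Spectral invariants over the integers}, Adv. Math. (2024).

\bibitem[LZ18]{LZ18}
R.~Leclercq and F.~Zapolsky, \emph{Spectral invariants for monotone Lagrangians}, J. Topol. Anal. \textbf{10} (2018).

\bibitem[Oh96]{Oh96}
Y.-G. Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Int. Math. Res. Not. (1996).

\bibitem[Poi06]{Poi06}
L.~Poinsot, \emph{Bent functions on a finite nonabelian group}, J. Discrete Math. Sci. Cryptogr. \textbf{9} (2006).

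\bibitem[Pop23]{Pop23}
S.~Popa, \emph{$\mathrm{W}^*$-representations of subfactors and restrictions on the Jones index}, Enseign. Math. \textbf{69} (2023).

\bibitem[PRCP\.Z15]{PRCPZ15}
Z.~Pucha{\l}a, {\L}.~Rudnicki, K.~Chabuda, M.~Paraniak, and K.~\.Zyczkowski, \emph{Certainty relations, mutual entanglement and non-displacable manifolds}, arXiv:1506.07709.

\bibitem[Ren79]{Ren79}
J.-C. Renaud, \emph{The decomposition of products in the modular representation ring of a cyclic group of prime power order}, J. Algebra \textbf{58} (1979).

\bibitem[SB\.Z26]{SBZ26}
A.~Sawicki, A.~Bor\'owka, and K.~\.Zyczkowski, \emph{Maximally entangled states are non-displaceable in prime-power local dimensions}, arXiv:2612.09574.

\bibitem[Smi20]{Smi20}
J.~Smith, \emph{Discrete and continuous symmetries in monotone Floer theory}, Selecta Math. \textbf{26} (2020).

\bibitem[Zap15]{Zap15}
F.~Zapolsky, \emph{The Lagrangian Floer-quantum-PSS package and canonical orientations in Floer theory}, preprint, 2015.

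\end{thebibliography}
}
\end{document}
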